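\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\dive}{\operatorname{div}}
\numberwithin{equation}{section}

\begin{document}

\title[Pressure-dependent viscosity with no slip]{On the existence of
global weak solutions for 3D fluids with pressure-dependent viscosity
in a bounded domain with no-slip boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global existence of weak solutions, for data of any size, for
three-dimensional incompressible fluids with pressure- and
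shear-dependent viscosity which adhere to the boundary. The power-law
index ranges over $\frac95<r\le2$. Earlier large-data results for
unsteady flows required slip at the wall, or no wall at all.
\end{abstract}

\maketitle

\section{Introduction}
Fix $T>0$ and a bounded connected open set $\Omega\subset\R^3$ with
$C^\infty$ boundary $\Gamma$ and outer normal $n$. We study the system
\begin{equation}\label{eq:sys}
\begin{aligned}
\partial_tu+(u\cdot\nabla)u-\dive S(p,\D u)+\nabla p&=f
&&\text{in }\Omega\times(0,T),\\
\dive u&=0&&\text{in }\Omega\times(0,T),
\end{aligned}
\end{equation}
where $\D u$ is the symmetric gradient and $S(p,D)=\nu(p,|D|^2)D$,
with the no-slip condition
\begin{equation}\label{eq:bc}
u=0\qquad\text{on }\Gamma\times(0,T).
\end{equation}
Since $p$ enters the viscosity, its mean value is one of the data:
\begin{equation}\label{eq:id}
u(\cdot,0)=u_0,\qquad \frac1{|\Omega|}\int_\Omega p(x,t)\,dx=h(t).
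\end{equation}
Let $\mu(D):=(1+|D|^2)^{\frac{r-2}{2}}$. We assume that
$\nu\in C^1(\R\times[0,\infty))$ and that, for all $p,p'\in\R$ and all
symmetric matrices $B,D$,
\begin{gather}
C_1\mu(D)|B|^2\le\partial_DS(p,D)[B]:B\le C_2\mu(D)|B|^2,\label{eq:A1}\\
|\partial_pS(p,D)|\le\gamma_0\,\mu(D)^{\frac12},\label{eq:A2}\\
|\partial_pS(p,D)-\partial_pS(p',D)|
+\frac{|\partial_DS(p,D)-\partial_DS(p',D)|}{\mu(D)^{1/2}}
\le C_3|p-p'|.\label{eq:A3}
\end{gather}

\begin{remark}
Conditions \eqref{eq:A1}--\eqref{eq:A2}, with $\gamma_0$ small, are the
standard hypotheses of \cite{MNR2002,BMR2007}. Condition \eqref{eq:A3}
is additional, but $C_3$ may be arbitrarily large. All three hold for
\[
\nu=(1+\gamma(p)+|D|^2)^{\frac{r-2}2},\qquad 1<r<2,
\]
when $0\le\gamma\le1$ and $\gamma',\gamma''$ are bounded, with
$\gamma_0=\sup|\gamma'|$. This covers the usual examples
$\gamma(p)=(1+a^2p^2)^{-b}$ and $\gamma(p)=(1+e^{ap})^{-b}$. Adding a
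constant $\nu_\infty>0$ to $\nu$ gives a Carreau-type viscosity, which
satisfies the hypotheses with index $2$ in place of $r$.
\end{remark}

The viscosity of a liquid can change greatly with the pressure while
its density stays almost constant \cite{Bri1931}. For viscosities
$\nu(p)$, Renardy \cite{Ren1986} and Gazzola \cite{Gaz1997} obtained
solutions for short times or small data. The large-data theory under
\eqref{eq:A1}--\eqref{eq:A2} was started by M\'alek, Ne\v{c}as and
Rajagopal \cite{MNR2002}, in the periodic setting and for
$\frac95<r<2$; the whole space was treated in \cite{BMM2010}. In
bounded domains, Bul\'i\v{c}ek, M\'alek and Rajagopal \cite{BMR2007}
proved existence under Navier's slip condition, and Bul\'i\v{c}ek and
\v{Z}abensk\'y \cite{BZ2015} extended this to $r>\frac65$. With the
no-slip condition, steady flows were constructed in \cite{FMR2005}.
The unsteady problem \eqref{eq:sys}--\eqref{eq:id} has remained open,
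as far as we know for every $r$; see \cite{BMR2007,BlMR2020} for
discussions of the difficulty.

The obstacle is the pressure. For Newtonian fluids it is integrable by
the theorem of Sohr and von Wahl \cite{SvW1986}. In a general
variational problem with no slip, however, it is only a distribution
in time, see \cite{Sim1999}. When $S$ does not depend on $p$, one can
work around this with local pressures \cite{Wol2007,DRW2010}. In
\eqref{eq:sys} one cannot: $p$ must be a function for $S(p,\D u)$ to
make sense, and approximate pressures must converge pointwise.

Our main result solves the problem in the range of exponents of
\cite{MNR2002}, and also for $r=2$. Weak solutions are defined in
Section~\ref{sec:pre}.

\begin{theorem}\label{teo:main}
Let $\frac95<r\le2$ and $0<C_1\le C_2$. There is
$\gamma_*=\gamma_*(\Omega,r,C_1,C_2)>0$ with the following property.
Suppose that \eqref{eq:A1}--\eqref{eq:A3} hold with
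$\gamma_0\le\gamma_*$. Then, for all $T>0$ and
\[
u_0\in L^2_\sigma(\Omega),\qquad f\in L^\infty(0,T;L^3(\Omega)),\qquad
h\in L^\infty(0,T),
\]
problem \eqref{eq:sys}--\eqref{eq:id} has a weak solution $(u,p)$. Its
pressure satisfies
\begin{equation}\label{eq:mp}
\int_0^T\big(\|\nabla p\|_2^{2\alpha}+\|p\|_2^\beta\big)\,dt<\infty,
\quad \alpha=\frac{5r-9}{3(r-1)},\quad
\beta=\frac{r(5r-9)}{2(r-1)(2r-3)}.
\end{equation}
If $r=2$, then $p\in L^1(0,T;L^2(\Omega))$, and for every
$\phi\in C^\infty(\overline\Omega)^3$ vanishing on $\Gamma$,
\begin{equation}\label{eq:full}
\frac{d}{dt}(u,\phi)=(u\otimes u-S(p,\D u),\nabla\phi)
+(p,\dive\phi)+(f,\phi)\quad\text{in }\mathcal D'(0,T).
\end{equation}
\end{theorem}

\begin{remark}
For every $r$ in the theorem, the momentum equation holds on all of
$(0,T)$ against solenoidal test fields. It also holds pointwise a.e.,
with its pressure gradient, outside a closed null set of times. For
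$r<2$ we have $\beta<1$, and we do not prove that $p$ is integrable
across that set. The range $r\le\frac95$ is not covered.
\end{remark}

Our starting point is the pressure estimate of Berselli and Spirito
\cite{BS2015}, who credit the method to \cite{BMR2007}. They test the
momentum equation with $\nabla g$, where $g$ solves a Neumann problem
whose datum is a power of the pressure. The time derivative is then
harmless, and the slip condition removes the wall integral
$\int_\Gamma Sn\cdot\nabla g$. We keep the gradient test fields, use
them to \emph{define} $p(t)$ in terms of $u(t)$, and estimate the wall
integral.

This requires $S(t)\in H^1(\Omega)$ for almost every $t$. The usual
way to such boundary regularity is to estimate tangential derivatives
and recover the normal ones from the equation (see \cite{BR2017} and
its references). For unsteady flows this calls for testing with
$\partial_tu$, which here would produce $\partial_tp$. We test instead
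with a Stokes operator to which a large multiple of a tangential
Laplacian has been added. The main error is again the viscous force
tested with a gradient, namely that of the Stokes pressure of Liu, Liu
and Pego \cite{LLP2007}. Lemma~\ref{lem:wall} shows that it can be
absorbed, although the viscosity is not bounded from below. The
resulting differential inequality is treated as in
\cite{FGT1981,MNRR1996}.

\subsection*{Plan of the paper}
Section~\ref{sec:pre} contains the definition of solution and some
auxiliary inequalities. In Section~\ref{sec:est} we construct and
estimate the pressure and control the terms created by the wall.
Theorem~\ref{teo:main} is proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}
We write $\|\cdot\|_s$ and $\|\cdot\|_{k,s}$ for the norms of
$L^s(\Omega)$ and $W^{k,s}(\Omega)$, and $(\cdot,\cdot)$ for the $L^2$
product. The spaces $L^2_\sigma$ and $H^1_{0,\sigma}$ are the closures
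in $L^2$ and $H^1$ of the smooth solenoidal fields with compact
support. The Leray projector $P$ is bounded on $L^s$ for $1<s<\infty$,
and $Q:=\mathrm{Id}-P$ is the $L^2$ projection onto gradients.
Repeated indices are summed.

Throughout, $\frac95<r\le2$, $r'=\frac r{r-1}$ and
$\gamma_0\le\frac12$. In Sections~\ref{sec:pre} and~\ref{sec:est},
constants $C$ depend only on $\Omega,r,C_1,C_2$, and $C_\e$ depends
also on $\e$.

Taking $B\perp D$ in \eqref{eq:A1} gives $C_1\mu\le\nu\le C_2\mu$. Set
$V(D):=\mu(D)^{1/2}D$. Then, whatever the value of $p$,
\begin{equation}\label{eq:growth}
S:D\ge C_1|V|^2,\qquad |S|^{r'}\le C|V|^2,\qquad
1+|V|^2\simeq(1+|D|)^r.
\end{equation}

\begin{definition}\label{def:weak}
A pair $(u,p)$ is a weak solution of \eqref{eq:sys}--\eqref{eq:id} if:

\noindent 1) $u\in C_w([0,T];L^2_\sigma)\cap L^r(0,T;W^{1,r}_0)$ and
$u(0)=u_0$. The function $p$ is measurable and, for a.e. $t$, $p(t)$
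belongs to $H^1(\Omega)$ and has mean $h(t)$.

\noindent 2) For every $v\in H^1_{0,\sigma}$,
\begin{equation}\label{eq:weak}
\frac d{dt}(u,v)=(u\otimes u-S(p,\D u),\nabla v)+(f,v)
\qquad\text{in }\mathcal D'(0,T).
\end{equation}

\noindent 3) There is an open set $\Reg\subset(0,T)$ of full measure
such that $\partial_tu$, $(u\cdot\nabla)u$, $\dive S(p,\D u)$ and
$\nabla p$ belong to $L^2_{\rm loc}(\Reg;L^2(\Omega))$, and
\eqref{eq:sys} holds a.e. in $\Omega\times\Reg$.

\noindent 4) For all $t_0\in\{0\}\cup\Reg$ and $t_1\in[t_0,T]$,
\[
\frac12\|u(t_1)\|_2^2+\int_{t_0}^{t_1}(S(p,\D u),\D u)\,dt
\le\frac12\|u(t_0)\|_2^2+\int_{t_0}^{t_1}(f,u)\,dt.
\]
\end{definition}

Condition 3) identifies the argument of the viscosity with the actual
pressure. In 2), both $S$ and $u\otimes u$ lie in $L^1(0,T;L^2)$, by
\eqref{eq:growth} and
\begin{equation}\label{eq:L4}
\|u\|_4^2\le C\|u\|_2^{2-\theta}\|\nabla u\|_r^\theta,\qquad
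\theta=\frac{3r}{5r-6}\le r.
\end{equation}

Our first tool is a form of Young's inequality for shifted
$N$-functions \cite{DE2008}, adapted to include the pressure.

\begin{lemma}\label{lem:young}
For symmetric matrices $A,B,Z$, numbers $p,p'\in\R$ and $\lambda>0$,
\begin{multline*}
|S(p,A)-S(p',Z)|\,|B-Z|\le
C\lambda\big(|V(A)-V(Z)|^2+\gamma_0^2|p-p'|^2\big)\\
+C\big(\lambda^{-1}+\lambda^{-\frac12}\big)|V(B)-V(Z)|^2.
\end{multline*}
\end{lemma}

\begin{proof}
Put $m=1+|Z|$, $a=|A-Z|$, $b=|B-Z|$, and consider the increasing
function $\varphi(s)=(m+s)^{r-2}s$. It is standard \cite{DE2008} that
\eqref{eq:A1} gives $|S(p,A)-S(p,Z)|\le C\varphi(a)$, and that
\[
|V(A)-V(Z)|^2\simeq a\varphi(a),\qquad |V(B)-V(Z)|^2\simeq b\varphi(b).
\]
Let $a':=m^{2-r}|S(p,Z)-S(p',Z)|$. Since $\nu\le C_2\mu$, we have
$a'\le Cm$, so that $|S(p,Z)-S(p',Z)|\le C\varphi(a')$. By
\eqref{eq:A2}, $a'\varphi(a')\le m^{r-2}a'^2\le C\gamma_0^2|p-p'|^2$.
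Distinguishing $b\le\lambda s$ from $b>\lambda s$, we find
\[
\varphi(s)b\le\lambda s\varphi(s)+b\varphi(b/\lambda)
\le\lambda s\varphi(s)+\max\{\lambda^{-1},\lambda^{1-r}\}\,b\varphi(b).
\]
We use this with $s=a$ and $s=a'$, and recall that
$\frac12\le r-1\le1$.
\end{proof}

Let $d$ be the distance to $\Gamma$. Choose $s_0$ so that
$(z,s)\mapsto x=z-sn(z)$ is a diffeomorphism of $\Gamma\times[0,s_0]$
onto the collar $\{d\le s_0\}$. Let $\rho\in C^\infty(\overline\Omega)$
equal $d$ on the collar, and set
\[
X_k:=\nabla\rho\times e_k,\qquad X_kv:=(X_k\cdot\nabla)v,\qquad k=1,2,3.
\]
These fields are solenoidal and tangent to $\Gamma$, so each $X_k$ is
skew-symmetric on $H^1(\Omega)$. In the collar, $\sum_k|X_kv|^2$ is the
squared length of the gradient of $v$ along the level surfaces of $d$.
We put
\[
[v]^2:=\int_\Gamma\int_\Gamma
\frac{|v(\zeta)-v(z)|^2}{|\zeta-z|^3}\,d\zeta\,dz.
\]

\begin{lemma}\label{lem:trace}
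For $v\in H^1(\Omega)$,
\begin{gather}
\sup_{0\le s\le s_0}\int_\Gamma|v(z-sn)|^2\,dz\le C\|v\|_2\|v\|_{1,2},
\label{eq:tr1}\\
[v]^2\le C\|v\|_{1,2}\Big(\|v\|_2+\sum_k\|X_kv\|_2\Big),\label{eq:tr2}\\
[v]^2+\int_\Gamma\int_0^{s_0}\frac{|v(z-sn)-v(z)|^2}{s^2}\,ds\,dz
\le C\|\nabla v\|_2^2.\label{eq:tr3}
\end{gather}
\end{lemma}

\begin{proof}
The first bound is the usual trace inequality. A partition of unity in
the coordinates $(z,s)$ reduces \eqref{eq:tr2} to the half-space.
There the tangential Fourier transform satisfies
\[
\int|\xi||\hat v(\xi,0)|^2\,d\xi
=-2\,\mathrm{Re}\iint|\xi|\,\hat v\,\partial_s\overline{\hat v}\,d\xi\,ds
\le2\|\nabla_zv\|_{L^2}\|\partial_sv\|_{L^2}.
\]
Finally, \eqref{eq:tr3} follows from \eqref{eq:tr2} and the
inequalities of Poincar\'e and Hardy.
\end{proof}

Given a field $u$, we abbreviate $D=\D u$, $V=V(\D u)$,
$\mu=\mu(\D u)$, $W=(1+|D|^2)^{1/2}$, and define
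\begin{align*}
E&:=\int_\Omega W^r\,dx,& J&:=E+\int_\Omega\mu|\nabla D|^2\,dx,\\
Y&:=\int_\Omega W^2\,dx,& J_\tau&:=E+\sum_k\int_\Omega\mu|X_kD|^2\,dx.
\end{align*}
Then $|\Omega|\le E\le Y$, and $Y\simeq1+\|\nabla u\|_2^2$ for
$u\in H^1_{0,\sigma}$. Moreover
\[
\|V\|_2^2\le E,\qquad\|V\|_{1,2}^2\le CJ,\qquad\|X_kV\|_2^2\le CJ_\tau.
\]
Let $\U$ be the set of $u\in W^{2,r}\cap H^1_{0,\sigma}$ with
$J<\infty$. Let $\U^\infty$ consist of its elements that are smooth up
to $\Gamma$.

If $u\in\U$ and $p\in H^1(\Omega)$, the chain rule shows that
$S=S(p,\D u)$ is in $H^1(\Omega)$, with
\begin{equation}\label{eq:gradS}
\|\nabla S\|_2,\ \|\dive S\|_2\le2C_2J^{\frac12}+\gamma_0\|\nabla p\|_2.
\end{equation}
Also, by \eqref{eq:growth}, \eqref{eq:tr1} and $r'\ge2$,
\begin{equation}\label{eq:trS}
\|S\|_2+\sup_{0\le s\le s_0}\|S(\cdot-sn)\|_{L^2(\Gamma)}
\le C(EJ)^{\frac1{2r'}}.
\end{equation}

\begin{lemma}\label{lem:interp}
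Let $c=\frac{3r-2}4$ and $\kappa=\frac{2(3-r)}{3r-5}\ge2$. For $u\in\U$
and $\e>0$,
\begin{gather}
\|u\|_{2,r}^2\le CJE^{\frac{2-r}r},\qquad
Y^{\frac r2}\le CE^cJ^{1-c},\label{eq:int1}\\
\|\nabla u\|_3^3+\|D\|_{L^2(\Gamma)}^3+\|(u\cdot\nabla)u\|_2^2
\le\e J+C_\e EY^\kappa.\label{eq:int2}
\end{gather}
\end{lemma}

\begin{proof}
The first bound follows from $|\nabla^2u|\le3|\nabla D|$ and the
inequalities of H\"older and Korn. Sobolev's inequality for $W^{r/2}$
gives $\int W^{3r}\le CJ^3$. Interpolating $\int W^2$ between
$\int W^r$ and $\int W^{3r}$ then gives the second bound.

Set $a=\frac{3r-5}4$, $b=\frac{3-r}2$ and $\Theta=E^aY^bJ^{1-a}$. By
H\"older's inequality with three factors,
\begin{align*}
\int_\Omega W^3&\le E^aY^b\Big(\int_\Omega W^{3r}\Big)^{\frac b2}
\le C\Theta,\\
\int_\Omega W^{4-r}&\le E^{\frac{4a}3}Y^{\frac{4b}3}
\Big(\int_\Omega W^{3r}\Big)^{\frac{2-r}3}
\le CE^{\frac{4a}3}Y^{\frac{4b}3}J^{2-r}.
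\end{align*}
Furthermore
\[
\int_\Gamma W^2\le C\int_\Omega W(W+|\nabla W|)
\le CJ^{\frac12}\Big(\int_\Omega W^{4-r}\Big)^{\frac12}.
\]
With Korn's inequality we obtain
$\|\nabla u\|_3^3+\|D\|^3_{L^2(\Gamma)}\le C\Theta$, and therefore
\[
\|(u\cdot\nabla)u\|_2^2\le\|u\|_6^2\|\nabla u\|_3^2\le C(Y^3+\Theta).
\]
Since $\kappa=b/a$, Young's inequality gives
$\Theta\le\e J+C_\e EY^\kappa$. Likewise
\[
Y^3\le CY^{3-\frac r2}E^cJ^{1-c}\le\e J+C_\e EY^{\frac{2(6-r)}{3r-2}},
\]
and the last exponent is at most $\kappa$ because $r\le2$.
\end{proof}

We close the section with three classical facts.

\smallskip
\noindent (F1) \cite{Kra1967} A harmonic function
$q\in C^\infty(\overline\Omega)$ equals
$\int_\Gamma N(x,\zeta)\partial_nq(\zeta)\,d\zeta$ up to a constant.
The Neumann function $N$ satisfies
$|\nabla_x^j\nabla_\zeta N|\le C|x-\zeta|^{-2-j}$ for $j=1,2$.

\smallskip
\noindent (F2) \cite{ADN1964,GM1982} Let $(a_{ij})$ be symmetric,
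positive definite and smooth on $\overline\Omega$. If
$v\in H^1_{0,\sigma}$ is a weak solution of
$-\partial_i(a_{ij}\partial_jv)+\nabla\pi=F\in H^m$, with $m\ge0$, then
$v\in H^{m+2}$.

\smallskip
\noindent (F3) \cite{Kat1984} Let $v\in C^\infty(\overline\Omega)^3$ be
solenoidal and tangent to $\Gamma$. For small $\delta>0$ there are
smooth solenoidal fields $k_\delta$, supported in $\{d\le\delta\}$,
such that $k_\delta=v$ on $\Gamma$ and
$|k_\delta|+\delta|\nabla k_\delta|$ is bounded independently of
$\delta$.

\section{Some estimates on the pressure and at the wall}\label{sec:est}
We first show that the momentum equation, tested with gradients,
determines the pressure at each fixed time.

\begin{lemma}\label{lem:pressure}
Let $u\in\U$, $f\in L^2(\Omega)$ and $h\in\R$. There is exactly one
$p=\Pi(u,f,h)\in H^1(\Omega)$ with mean $h$ such that
\begin{equation}\label{eq:neu}
(\nabla p,\nabla g)=(\dive S(p,\D u)-(u\cdot\nabla)u+f,\nabla g)
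\qquad\forall\,g\in H^1(\Omega).
\end{equation}
It satisfies
\begin{align}
\|\nabla p\|_2&\le4C_2J^{\frac12}+2\|(u\cdot\nabla)u\|_2+2\|f\|_2,
\label{eq:p1}\\
\|p-h\|_2&\le C\big((EJ)^{\frac1{2r'}}+\|u\|_4^2+\|f\|_2\big).
\label{eq:p2}
\end{align}
Moreover, suppose that $u_j\in\U$, $\sup_jJ(u_j)<\infty$,
$u_j\rightharpoonup u$ in $L^2$, $f_j\to f$ in $L^2$ and $h_j\to h$.
Then $u\in\U$, $J(u)\le\liminf J(u_j)$, and
\begin{equation}\label{eq:stab}
\|u_j-u\|_{1,3}+\|\Pi(u_j,f_j,h_j)-\Pi(u,f,h)\|_2\to0.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Existence.} Let $R$ be the right-hand side of \eqref{eq:p1}. The
set $\mathcal K$ of all $p\in H^1$ with mean $h$ and
$\|\nabla p\|_2\le R$ is convex and compact in $L^2$. Map
$p\in\mathcal K$ to the function $\tilde p$ with mean $h$ and
\[
\nabla\tilde p=Q\big(\dive S(p,\D u)-(u\cdot\nabla)u+f\big).
\]
By \eqref{eq:gradS} and $\gamma_0\le\frac12$, we have
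$\tilde p\in\mathcal K$. If $p_j\to p$ in $\mathcal K$, then
$S(p_j,\D u)\to S(p,\D u)$ in $L^2$, hence weakly in $H^1$. So
$\tilde p_j\to\tilde p$ in $L^2$. Schauder's theorem gives a fixed
point, which satisfies \eqref{eq:neu} and \eqref{eq:p1}.

\emph{Uniqueness.} We use the truncation argument of
\cite{CC1985,Art1986}. Let $p_1,p_2$ be two solutions and
$\pi=p_1-p_2$. By \eqref{eq:A2} and \eqref{eq:A3},
\[
|\dive(S(p_1,D)-S(p_2,D))|\le\tfrac12|\nabla\pi|+|\pi|\,b,
\]
where $b:=2C_3(|\nabla p_2|+\mu^{1/2}|\nabla D|)\in L^2$. Test the
difference of the two equations with $g_\e=\e^{-1}\min\{\pi^+,\e\}$.
This yields
\[
\|\nabla g_\e\|_2\le2\|b\|_{L^2(\{0<\pi<\e\})}\to0
\qquad\text{as }\e\to0.
\]
Thus the indicator function of $\{\pi>0\}$ is constant in $\Omega$.
Since $\pi$ has mean zero, $\pi=0$.

\emph{Proof of \eqref{eq:p2}.} Following \cite{BS2015,BMR2007}, take
for $g$ the solution with mean zero of $\Delta g=p-h$, $\partial_ng=0$.
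Then \eqref{eq:neu} becomes
\[
\|p-h\|_2^2=(S-u\otimes u,\nabla^2g)-(f,\nabla g)
-\int_\Gamma Sn\cdot\nabla g.
\]
Since $\|g\|_{2,2}\le C\|p-h\|_2$, the claim follows from
\eqref{eq:trS}.

\emph{Stability.} By \eqref{eq:int1}, $u_j$ is bounded in $W^{2,r}$,
which embeds compactly in $W^{1,3}$. Hence $u_j\to u$ in $W^{1,3}$.
The bounded functions $\mu(\D u_j)$ converge in measure, so
\[
\mu(\D u_j)^{\frac12}\nabla\D u_j\rightharpoonup
\mu(\D u)^{\frac12}\nabla\D u
\]
in $L^r$, and then in $L^2$. This gives the bound on $J(u)$. By
\eqref{eq:p1}, the pressures $p_j=\Pi(u_j,f_j,h_j)$ are bounded in
$H^1$. Along any subsequence on which $p_j\rightharpoonup p$, we have
$S(p_j,\D u_j)\to S(p,\D u)$ in $L^2$, hence weakly in $H^1$ by
\eqref{eq:gradS}. So $p$ solves \eqref{eq:neu}, and uniqueness gives
\eqref{eq:stab}.
\end{proof}

In the rest of this section $u\in\U^\infty$. On $\Gamma$ we have
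$\partial_ku_i=\omega_in_k$, where $\omega:=\partial_nu=2Dn$ is
tangential because $\dive u=0$. Define the Stokes pressure $q$ by
\[
\nabla q:=Q\Delta u.
\]
Two integrations by parts give
$(\Delta u,\nabla g)=\int_\Gamma\omega\cdot\nabla g$ for smooth $g$.
Thus $q$ is harmonic, smooth up to $\Gamma$, and
$\partial_nq=-\dive_\Gamma\omega$. By (F1), up to a constant,
\[
q(x)=\int_\Gamma\omega(\zeta)\cdot\nabla_\zeta N(x,\zeta)\,d\zeta.
\]
Let $Z$ be a constant symmetric matrix. Split $\omega$ into the
tangential parts of $2(D-Z)n$ and of $2Zn$. The second part is smooth
and linear in $Z$, so it contributes at most $C|Z|$ to $\nabla q$ and
$\nabla^2q$. Therefore
\begin{equation}\label{eq:q}
|\nabla^jq(x)|\le C\int_\Gamma\frac{|D(\zeta)-Z|}{|x-\zeta|^{2+j}}\,d\zeta
+C|Z|,\qquad j=1,2.
\end{equation}
For $x=z-sn(z)$ in the collar and $\zeta\in\Gamma$, we will use
\begin{equation}\label{eq:ell}
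3|x-\zeta|\ge\ell:=s+|\zeta-z|.
\end{equation}

The next lemma is the main estimate of the paper. Its point is that
the full quantity $J$ has a small coefficient.

\begin{lemma}\label{lem:wall}
Let $u\in\U^\infty$, $p\in H^1(\Omega)$ and $S=S(p,\D u)$. For
$0<\e\le1$,
\[
|(\dive S,\nabla q)|\le C\e\big(J+\gamma_0^2\|\nabla p\|_2^2\big)
+C\e^{-3}J_\tau.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: an extension of the boundary stress.} Let $\eta\ge0$ be
smooth on $[0,\infty)$, equal to $1$ near $0$ and supported in $[0,1]$.
Let $\chi$ be smooth, equal to $1$ on $[0,s_0/2]$ and to $0$ near
$s_0$. For $x=z-sn(z)$ in the collar put
\[
\tilde S(x):=\chi(s)\int_\Gamma k(x,\zeta)S(\zeta)\,d\zeta,\qquad
k(x,\zeta):=\frac{\eta(|\zeta-z|/s)}
{\int_\Gamma\eta(|\zeta'-z|/s)\,d\zeta'},
\]
and put $\tilde S=0$ elsewhere. We have $\int_\Gamma k\,d\zeta=1$ and
$|k|+s|\nabla_xk|\le Cs^{-2}$. Hence, for $s<s_0/2$,
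\[
|S(x)-\tilde S(x)|+s|\nabla\tilde S(x)|\le C\,O(z,s),
\]
where
\[
O(z,s):=|S(x)-S(z)|
+\frac1{s^2}\int_{\Gamma\cap\{|\zeta-z|\le s\}}|S(\zeta)-S(z)|\,d\zeta.
\]
By \eqref{eq:tr3}, $\tilde S\in H^1$ and $(S-\tilde S)/d\in L^2$. So
$S-\tilde S\in H^1_0$, and
\begin{equation}\label{eq:split}
(\dive S,\nabla q)=-(S-\tilde S,\nabla^2q)+(\dive\tilde S,\nabla q).
\end{equation}

In the region $\{d\ge s_0/2\}$ we use \eqref{eq:q} with $Z=0$. By
\eqref{eq:growth} and Young's inequality, this region contributes to
the right-hand side of \eqref{eq:split} at most
\[
C\big(\|S\|_1+\|S\|_{L^1(\Gamma)}\big)\|D\|_{L^1(\Gamma)}
\le C\big(E+\|V\|_{L^2(\Gamma)}^2\big).
\]
In the remaining region we use \eqref{eq:q} with $Z=D(z)$, together
with \eqref{eq:ell}. Its contribution is at most $C(T_1+T_2)$, where
\begin{align*}
T_1&:=\int_\Gamma\int_0^{s_0}\int_\Gamma
\frac{O(z,s)\,|D(\zeta)-D(z)|}{s\,\ell^3}\,d\zeta\,ds\,dz,\\
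T_2&:=\int_\Gamma\int_0^{s_0}\frac{O(z,s)\,|D(z)|}{s}\,ds\,dz.
\end{align*}

\emph{Step 2: estimate of $T_1$ and $T_2$.} Put $\Phi:=(V,\gamma_0p)$
and
\[
G(z,s):=|\Phi(x)-\Phi(z)|^2
+\frac1{s^2}\int_{\Gamma\cap\{|\zeta-z|\le s\}}
|\Phi(\zeta)-\Phi(z)|^2\,d\zeta.
\]
By Fubini's theorem and \eqref{eq:tr3},
\begin{equation}\label{eq:G}
\int_\Gamma\int_0^{s_0}\frac{G}{s^2}\,ds\,dz\le C\|\nabla\Phi\|_2^2
\le C\big(J+\gamma_0^2\|\nabla p\|_2^2\big).
\end{equation}
All the differences in $O$, $T_1$ and $T_2$ have the same base point
$z$. So Lemma~\ref{lem:young} applies with $Z=D(z)$. For every
symmetric $B$ and every $\lambda>0$ it gives
\begin{equation}\label{eq:OG}
O(z,s)\,|B-D(z)|\le C\lambda G(z,s)
+C\big(\lambda^{-1}+\lambda^{-\frac12}\big)|V(B)-V(D(z))|^2.
\end{equation}

In $T_1$ we choose $B=D(\zeta)$ and $\lambda=\e(\ell/s)^{1/2}$. Then
$\lambda^{-1}+\lambda^{-1/2}\le2\e^{-1}(s/\ell)^{1/4}$, and
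\[
\int_\Gamma\frac{(\ell/s)^{1/2}}{s\,\ell^3}\,d\zeta\le\frac C{s^2},
\qquad
\int_0^\infty\frac{(s/\ell)^{1/4}}{s\,\ell^3}\,ds=\frac C{|\zeta-z|^3}.
\]
In $T_2$ we choose $B=0$ and $\lambda=\e s_0/s$. The integrand is then
at most $C\e s^{-2}G+C\e^{-1}s^{-1/2}|V(D(z))|^2$. Using \eqref{eq:G},
we obtain
\[
T_1+T_2\le C\e\big(J+\gamma_0^2\|\nabla p\|_2^2\big)
+C\e^{-1}\big([V]^2+\|V\|_{L^2(\Gamma)}^2\big).
\]
Finally, \eqref{eq:tr1} and \eqref{eq:tr2} give
\[
E+[V]^2+\|V\|^2_{L^2(\Gamma)}\le C(JJ_\tau)^{\frac12}
\le C\big(\e^2J+\e^{-2}J_\tau\big),
\]
and the lemma follows.
\end{proof}

For $M>0$ we now introduce
\begin{align*}
\A u&:=-P\Big(\Delta u+M\sum_kX_k^2u\Big),\\
((u,v))&:=(\nabla u,\nabla v)+M\sum_k(X_ku,X_kv).
\end{align*}
Then $(\A u,v)=((u,v))$ for $u\in\U^\infty$ and $v\in H^1_{0,\sigma}$.

The projector has little effect on the tangential terms. Indeed, the
Lie derivative $L_ku:=X_ku-(u\cdot\nabla)X_k$ maps $\U^\infty$ into
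itself, so $QL_k^2u=0$. Since $|L_k^2u-X_k^2u|\le C(|u|+|\nabla u|)$,
\begin{equation}\label{eq:QX}
\|QX_k^2u\|_2\le CY^{\frac12}.
\end{equation}

\begin{lemma}\label{lem:coer}
There are $M,C_*>0$, depending only on $\Omega,r,C_1,C_2$, such that
for all $u\in\U^\infty$ and $p\in H^1(\Omega)$,
\[
-(\dive S(p,\D u),\A u)\ge\frac{C_1}4J
-C_*\big(\gamma_0^2\|\nabla p\|_2^2+Y\big).
\]
\end{lemma}

\begin{proof}
The left-hand side equals
\[
(\dive S,\Delta u)-(\dive S,\nabla q)+M\sum_k(\dive S,PX_k^2u).
\]
By the divergence theorem and the symmetry of $S$,
\[
(\dive S,\Delta u)=(\partial_kS,\partial_kD)
+\int_\Gamma S_{ij}(n_j\partial_k-n_k\partial_j)\partial_ku_i.
\]
The operator in brackets is tangential, so we may substitute
$\partial_ku_i=\omega_in_k$. With $\partial^\Gamma$ the surface
gradient, this gives
\[
(n_j\partial_k-n_k\partial_j)\partial_ku_i
=n_j\omega_i\dive_\Gamma n-\partial_j^\Gamma\omega_i.
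\]
On $\Gamma$ we have $S_{ij}=\frac\nu2(\omega_in_j+n_i\omega_j)$ and
$\omega\cdot n=0$. Hence the boundary integrand is
\[
\tfrac\nu2\big(|\omega|^2\dive_\Gamma n
+\omega_i\omega_j\partial^\Gamma_jn_i\big),
\]
which is bounded by $C|V|^2$. By \eqref{eq:A1} and \eqref{eq:A2}, any
directional derivative $\partial$ satisfies
\begin{equation}\label{eq:mono}
\partial S:\partial D\ge\frac{C_1}2\mu|\partial D|^2
-\frac{\gamma_0^2}{2C_1}|\partial p|^2.
\end{equation}
Together with \eqref{eq:tr1}, this yields
\[
(\dive S,\Delta u)\ge\frac{C_1}2J-C\gamma_0^2\|\nabla p\|_2^2
-C(EJ)^{\frac12}.
\]

Next let $X$ be one of the $X_k$, with components $X^l$. Both $Xu$ and
$X^2u$ vanish on $\Gamma$, and $\dive X=0$. Therefore
\begin{align*}
(\dive S,X^2u)&=-\int_\Omega S_{ij}
\big(X\partial_jXu_i+\partial_jX^l\,\partial_lXu_i\big)\\
&=(XS,XD)+\int_\Omega\big(XS_{ij}\,\partial_jX^l\,\partial_lu_i
+\partial_lS_{ij}\,\partial_jX^l\,Xu_i\big).
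\end{align*}
The last integral is bounded by $C\|\nabla S\|_2Y^{1/2}$. By
\eqref{eq:QX}, so is $(\dive S,QX^2u)$.

We now collect these bounds and use \eqref{eq:mono}, \eqref{eq:gradS},
Lemma~\ref{lem:wall} and $E\le J_\tau$. With $C$ independent of $\e$
and $M$, we get
\begin{multline*}
-(\dive S,\A u)\ge\Big(\frac{C_1}2-C\e\Big)J
+\Big(\frac{C_1M}2-C\e^{-3}\Big)J_\tau\\
-C(1+M)\big(\gamma_0^2\|\nabla p\|_2^2+E\big)
-CM\big(J^{\frac12}+\gamma_0\|\nabla p\|_2\big)Y^{\frac12}.
\end{multline*}
Fix $\e$ so that $C\e\le C_1/8$, and then $M$ so that the coefficient
of $J_\tau$ is nonnegative. Young's inequality in the last term
completes the proof.
\end{proof}

From now on $M$ has this value.

\begin{lemma}\label{lem:conv}
For $u\in\U^\infty$, $f\in L^3(\Omega)$ and $\e>0$,
\[
|((u\cdot\nabla)u-f,\A u)|\le\e J+C_\e(1+\|f\|_3^2)EY^\kappa.
\]
\end{lemma}

\begin{proof}
Since $r'\le3$, we have $|(f,\A u)|\le C\|f\|_3\|u\|_{2,r}$, and
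\eqref{eq:int1} gives the desired bound for this term.

For the convective term, write
$\A u=-\Delta u+\nabla q-M\sum_k(X_k^2u-QX_k^2u)$. Integrate by parts,
using $u|_\Gamma=0$ and $((u\cdot\nabla)v,v)=0$. This gives
\[
|((u\cdot\nabla)u,\Delta u)|+|((u\cdot\nabla)u,X_k^2u)|
\le C\|\nabla u\|_3^3.
\]
By \eqref{eq:QX},
$|((u\cdot\nabla)u,QX_k^2u)|\le\|(u\cdot\nabla)u\|_2^2+CY$. By Hardy's
inequality,
\[
|((u\cdot\nabla)u,\nabla q)|=|(u\otimes u,\nabla^2q)|
\le C\|\nabla u\|_3^2\,\|d^2\nabla^2q\|_3.
\]
Let $\mathcal M$ be the Hardy--Littlewood maximal operator on $\Gamma$.
In the collar, \eqref{eq:q} with $Z=0$ and \eqref{eq:ell} give
\[
s^2|\nabla^2q(x)|\le C\int_\Gamma\frac{s^2|D(\zeta)|}{\ell^4}\,d\zeta
\le C\min\big\{\mathcal M|D|(z),\,s^{-1}\|D\|_{L^2(\Gamma)}\big\}.
\]
Outside the collar, $|\nabla^2q|\le C\|D\|_{L^2(\Gamma)}$. Now
$\int_0^\infty\min\{a,b/s\}^3\,ds=\frac32a^2b$, and $\mathcal M$ is
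bounded on $L^2(\Gamma)$. Hence
$\|d^2\nabla^2q\|_3\le C\|D\|_{L^2(\Gamma)}$. All the terms are now
controlled by \eqref{eq:int2}.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}
We choose $\gamma_*\in(0,\frac12]$ so that
\begin{equation}\label{eq:gamma}
32\,C_*C_2^2\,\gamma_*^2\le\frac{C_1}8.
\end{equation}
In this section constants may depend on $T$ and on the data, but not
on the order $N$ of the approximation.

\subsection*{The approximation}
Let $\{v_j\}$ be an orthonormal basis of $L^2_\sigma$ made of
eigenfunctions of the form $((\cdot,\cdot))$ on $H^1_{0,\sigma}$. Their
span is dense in $H^1_{0,\sigma}$. By (F2), $v_j\in\U^\infty$, and
$\A v_j$ is a multiple of $v_j$. We look for
$u^N(t)\in\operatorname{span}\{v_1,\dots,v_N\}$ such that, for
$j\le N$,
\begin{equation}\label{eq:gal}
\begin{gathered}
(\partial_tu^N,v_j)=(\dive S^N-(u^N\cdot\nabla)u^N+f,v_j),\qquad
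(u^N(0),v_j)=(u_0,v_j),\\
S^N:=S(p^N,\D u^N),\qquad p^N(t):=\Pi(u^N(t),f(t),h(t)).
\end{gathered}
\end{equation}
By \eqref{eq:stab} and \eqref{eq:growth}, this system of ordinary
differential equations satisfies the Carath\'eodory conditions. It
therefore has a local solution.

Write $E_N,Y_N,J_N$ for the functionals of $u^N(t)$. Testing with
$u^N$ gives
\begin{equation}\label{eq:en}
\frac12\frac d{dt}\|u^N\|_2^2+(S^N,\D u^N)=(f,u^N).
\end{equation}
So the solution extends to $[0,T]$, and by \eqref{eq:growth}
\begin{equation}\label{eq:b0}
\sup_{[0,T]}\|u^N\|_2^2+\int_0^TE_N\,dt\le C.
\end{equation}

\subsection*{Uniform second-order bounds}
Set $y_N:=1+((u^N,u^N))\simeq Y_N$. We test \eqref{eq:gal} with
$\A u^N$ and apply Lemmas~\ref{lem:coer} and~\ref{lem:conv}. By
\eqref{eq:p1} and \eqref{eq:gamma},
\[
C_*\gamma_0^2\|\nabla p^N\|_2^2\le\frac{C_1}8J_N
+C\|(u^N\cdot\nabla)u^N\|_2^2+C\|f\|_2^2.
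\]
Using \eqref{eq:int2} with $\e$ small, we arrive at
\begin{equation}\label{eq:ode}
y_N'+\frac{C_1}8J_N\le CE_N\,y_N^\kappa.
\end{equation}
Divide by $y_N^\kappa$ and integrate. Since $\kappa>1$ and $y_N\ge1$,
no bound on $y_N(0)$ is needed, and \eqref{eq:b0} gives
\begin{equation}\label{eq:b1}
\int_0^TJ_NY_N^{-\kappa}\,dt\le C.
\end{equation}

By \eqref{eq:int1}, every $u\in\U$ satisfies
$Y^\kappa\le CJ^{\kappa_1}E^{\kappa_2}$, where
\[
\kappa_1=\frac{3(3-r)(2-r)}{r(3r-5)},\qquad
\kappa_2=\frac{(3-r)(3r-2)}{r(3r-5)}.
\]
We have $1-\kappa_1=\frac{2(5r-9)}{r(3r-5)}$, which is positive because
$r>\frac95$, and $\frac{1-\kappa_1}{1+\kappa_2}=\alpha$. Thus
$J^{1-\kappa_1}\le C(JY^{-\kappa})E^{\kappa_2}$, and Young's inequality
gives
\begin{equation}\label{eq:alpha}
J^\alpha\le C(JY^{-\kappa}+E),\qquad
(EY^\kappa)^\alpha\le CE^{1-\kappa_1}J^{\alpha\kappa_1}
\le C(E+J^\alpha).
\end{equation}
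Since also $Y^{r/2}\le CJ$, we conclude that
\begin{equation}\label{eq:b2}
\int_0^T\big(J_N^\alpha+y_N^{r\alpha/2}\big)\,dt\le C.
\end{equation}

\subsection*{The set of regular times}
Let $z_N:=y_N^{-\kappa}\in(0,1]$. By \eqref{eq:ode} and $E_N\le Cy_N$,
we have $z_N'\ge-L$ with $L$ independent of $N$. By Helly's theorem, a
subsequence converges at every point to a function $z$ such that
$z(t)+Lt$ is nondecreasing. By \eqref{eq:b2} and Fatou's lemma, $z>0$
a.e.

Let $\Reg$ be the open set of those $t\in(0,T)$ near which the $y_N$
are bounded uniformly in $N$. Suppose that $z$ is continuous and
positive at $t\in(0,T)$. Choose $\delta>0$ small enough that
\[
z(t-\delta)>\tfrac12z(t),\qquad 2L\delta<\tfrac14z(t).
\]
Then $z_N\ge\frac14z(t)$ on $[t-\delta,t+\delta]$ for large $N$, so
$t\in\Reg$. Hence $\Reg$ has full measure.

By \eqref{eq:b1}, $J_N$ is bounded in $L^1_{\rm loc}(\Reg)$. By
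\eqref{eq:int2}, \eqref{eq:p1}, \eqref{eq:gradS} and \eqref{eq:gal},
\begin{equation}\label{eq:loc}
(u^N\cdot\nabla)u^N,\ \nabla p^N,\ \dive S^N,\ \partial_tu^N
\quad\text{are bounded in }L^2_{\rm loc}(\Reg;L^2).
\end{equation}

\subsection*{Passage to the limit}
For fixed $j$ we have $|\frac d{dt}(u^N,v_j)|\le C_j(1+E_N^{1/r'})$.
By \eqref{eq:b0} and the Arzel\`a--Ascoli theorem, a subsequence
satisfies $u^N(t)\rightharpoonup u(t)$ in $L^2$ for every $t$. The
limit belongs to $C_w([0,T];L^2_\sigma)\cap L^r(0,T;W^{1,r}_0)$, and
$u(0)=u_0$.

By \eqref{eq:b2} and Fatou's lemma, $\liminf J_N(t)<\infty$ for a.e.
$t$. Lemma~\ref{lem:pressure} shows that $u(t)\in\U$ at these times.
It also shows that the functionals $E,J$ of $u(t)$ satisfy
\begin{equation}\label{eq:blim}
\int_0^T(E+J^\alpha)\,dt<\infty.
\end{equation}
Define $p(t):=\Pi(u(t),f(t),h(t))$. This function is measurable,
because $\Pi$ is continuous on each of the closed sets $\{J\le K\}$.
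Let
\[
e_N(t):=\|u^N(t)-u(t)\|_{1,3}+\|p^N(t)-p(t)\|_2.
\]
By \eqref{eq:stab}, for each $K$,
\[
e_N(t)\,\mathbf 1_{\{J_N(t)\le K\}}\to0\qquad\text{for a.e. }t.
\]
By \eqref{eq:b2}, $|\{J_N>K\}|\le CK^{-\alpha}$ for all $N$. Hence
$e_N\to0$ in measure on $(0,T)$. Along a further subsequence,
$e_N\to0$ a.e. and
\[
(u^N,\nabla u^N,p^N)\to(u,\nabla u,p)\qquad\text{a.e. in }
\Omega\times(0,T).
\]

With \eqref{eq:b0} and \eqref{eq:growth}, it follows that $u^N\to u$ in
$L^2(\Omega\times(0,T))$ and that
$S^N\rightharpoonup S:=S(p,\D u)$ in $L^{r'}(\Omega\times(0,T))$. We
can thus pass to the limit in \eqref{eq:gal}. This gives
\eqref{eq:weak} for $v=v_j$, and then for all $v\in H^1_{0,\sigma}$ by
density and \eqref{eq:L4}.

The bounds \eqref{eq:loc} pass to the limit. Put
$F:=\dive S-(u\cdot\nabla)u+f$. On $\Reg$, identity \eqref{eq:weak}
says that $\partial_tu=PF$, while \eqref{eq:neu} says that
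$\nabla p=QF$. Adding the two, we obtain \eqref{eq:sys} a.e. in
$\Omega\times\Reg$.

For $t_0\in\Reg$ the sequence $u^N(t_0)$ is bounded in $H^1$, so it
converges strongly in $L^2$. Strong convergence holds at $t_0=0$ as
well. The energy inequality then follows from \eqref{eq:en}, weak
lower semicontinuity and Fatou's lemma. Thus $(u,p)$ is a weak
solution.

\subsection*{Integrability of the pressure}
By \eqref{eq:p1} and \eqref{eq:int2},
$\|\nabla p\|_2^2\le C(J+EY^\kappa)$. So \eqref{eq:alpha} and
\eqref{eq:blim} give the first part of \eqref{eq:mp}. Next,
\begin{equation}\label{eq:EJ}
(EJ)^{\frac\alpha{1+\alpha}}\le E+J^\alpha\in L^1(0,T),\qquad
\frac{2r'\alpha}{1+\alpha}=\beta\le1.
\end{equation}
The second part of \eqref{eq:mp} now follows from \eqref{eq:p2} and
\eqref{eq:L4}.

Finally, let $r=2$, so that $\alpha=\frac13$ and $\beta=1$. To prove
\eqref{eq:full}, let $\phi$ be as in the theorem. Put $v=P\phi$, and
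let $k_\delta$ be given by (F3). Since $v-k_\delta\in H^1_{0,\sigma}$,
\[
\frac d{dt}(u,v-k_\delta)=(F,v-k_\delta)\qquad\text{in }
\mathcal D'(0,T).
\]
As $\delta\to0$, we have $k_\delta\to0$ in $L^2$. Hence
$(F(t),k_\delta)\to0$ for a.e. $t$. Integrating by parts and using
\eqref{eq:trS}, we also find
\[
|(\dive S,k_\delta)|\le C\int_\Gamma|S|
+\frac C\delta\int_{\{d\le\delta\}}|S|\le C(EJ)^{\frac14},
\]
and the right-hand side is integrable in time by \eqref{eq:EJ}. The
other terms of $(F,k_\delta)$ are bounded by
$C(\|u\|_2\|\nabla u\|_2+\|f\|_2)$. Dominated convergence therefore
gives
\[
\frac d{dt}(u,\phi)=\frac d{dt}(u,v)=(F,P\phi)=(F-\nabla p,\phi)
\qquad\text{in }\mathcal D'(0,T).
\]
One integration by parts in space turns this into \eqref{eq:full}, and
the proof of Theorem~\ref{teo:main} is complete. \qed

\end{document}
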